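\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\omom}{{}^{\omega}\omega}
\newcommand{\fomom}{{}^{<\omega}\omega}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\IE}{\mathbb{IE}}
\newcommand{\LL}{\mathbb L}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\hh}{\boldsymbol h}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cof}{\mathrm{cof}}

\title{Tree Forcings for Half a Cohen Real}
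\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cohen real agrees infinitely often with every ground model function from $\omega$ to $\omega$. Zapletal used infinite-dimensional topology to add a real with this property without adding a Cohen real. Khomskii and Laguzzi asked whether the natural forcing for the task, the poset of infinitely often equal trees, does the same below some condition. We construct such a condition, which gives an elementary tree forcing for half a Cohen real.

We also use convergent subseries of the harmonic series to define a Laver forcing that adds both an infinitely equal real and a dominating real, and still no Cohen real. The ideal behind this forcing is an $F_{\sigma\delta}$ P-ideal that cannot be diagonalised without adding a dominating real.
\end{abstract}

\maketitle

\section{Introduction}

Given a model $V$ of $\mathsf{ZFC}$, a function $x\in\omom$ is \emph{infinitely equal over $V$} if it agrees with each $f\in\omom\cap V$ at infinitely many coordinates. Cohen forcing adds such a function. Conversely, Bartoszy\'nski's characterisation of $\cov(\M)$ \cite{Bar} shows that adding an infinitely equal real twice in succession adds a Cohen real. For this reason these reals are also called \emph{half Cohen reals}. Fremlin asked whether a single step already adds a Cohen real, and Zapletal \cite{Zap14} proved that it need not. His conditions are Borel subsets of an infinite-dimensional compact space, and his proof rests on dimension theory. This left the problem of finding a combinatorial forcing, such as a forcing with trees on $\omega$, with the same effect.

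The natural candidate is the poset $\IE$ of \emph{infinitely often equal trees}, introduced by Khomskii and Laguzzi \cite{KL} following work of Spinas \cite{Spi}. They proved that every continuous function on $\omom$ maps the branches of some tree in $\IE$ to a meagre set. For a homogeneous forcing this would exclude Cohen reals. However, $\IE$ is not homogeneous, and an example of Goldstern and Shelah included in \cite{KL} shows that some conditions do force that a Cohen real is added. Khomskii and Laguzzi therefore asked whether there is any $T_0\in\IE$ that forces that no Cohen reals are added. We know of no earlier answer.

In this article we show that there is such a tree. Our construction bears some resemblance to van der Vlugt's proof that $\cov(\M)$ is a lower bound for the convergent subseries number \cite[\S~4.1]{Vlugt}. There, each value of a real is treated as a finite tuple and is spread out over a block of indices, whose position depends on all earlier values. A correct guess is useful only if it is \emph{synchronised}, meaning that the position is correct as well. In our tree, we spread the tuple over later coordinates of the real itself, at fixed positions. A condition that can guess at one coordinate can then guess at infinitely many others, and this leaves enough freedom to defeat every attempt at synchronisation.

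Both Zapletal's forcing and $\IE$ come from $\sigma$-ideals generated by closed sets. They therefore preserve Baire category \cite[\S~4.1]{Zap08} and add no dominating reals. We show that this restriction is unnecessary too. Here we take an idea from \cite{Vlugt}, namely that absolutely convergent subseries encode dominating functions, and use it to build an ideal. The associated Laver forcing adds a dominating real and an infinitely equal real, but no Cohen real. The two reals have to be added simultaneously or in the right order, because a dominating real followed by a real infinitely equal over that extension does give a Cohen real over $V$.

\subsection*{Outline of the Paper}

\S~\ref{sec:prelim} fixes notation and contains the fusion lemma for $\IE$. In \S~\ref{sec:sync} we recall why synchronisation has to be avoided.

In \S~\ref{sec:tree} we construct $T_0$ and answer the question of Khomskii and Laguzzi (Theorem~\ref{thm:main}).

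In \S~\ref{sec:laver} we show that Laver forcing with the positive sets of an analytic P-ideal adds no Cohen reals. We then define the ideal $\HH$ for which this forcing adds an infinitely equal real (Theorem~\ref{thm:laver}).

Finally, in \S~\ref{sec:bonus} we use a Tukey connection to show that every way of diagonalising $\HH$ adds a dominating real, and that $\cov^*(\HH)\leq\add(\M)$ and $\cof(\M)\leq\non^*(\HH)$.

\section{Preliminaries}\label{sec:prelim}

We identify $n\in\omega$ with $\{0,\dots,n-1\}$ and write $|s|$ for the length of a finite sequence $s$. For $x,y\in\omom$, we write $x=^\infty y$ if $x(n)=y(n)$ for infinitely many $n$, and we define $x\leq^\infty y$ similarly. If $T$ is a tree and $s\in T$, then $T_s$ is the set of nodes of $T$ that are comparable with $s$. Tree forcings are ordered by inclusion, and stronger conditions are smaller.

\subsection{Nowhere Dense Sets}

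For $v\in{}^{<\omega}2$, let $[v]$ be the set of elements of $\cantor$ that extend $v$. Fix an enumeration $\langle w_n\mid n\in\omega\rangle$ of ${}^{<\omega}2$. A real $z\in\cantor$ is \emph{Cohen over $V$} if it lies in every dense open set coded in $V$. If $v_n\supseteq w_n$ for all $n$, then $\bigcup_n[v_n]$ is dense and open. This gives the following criterion.

\begin{fct}\label{fct:cohen}
Let $\dot z$ be a name for an element of $\cantor$, and let $v_n\supseteq w_n$ for each $n\in\omega$. If $q\Vdash v_n\not\subseteq\dot z$ for each $n$, then $q$ forces that $\dot z$ is not Cohen over $V$.
\end{fct}

We call $z\in\cantor$ an \emph{interpretation of $\dot z$ below $p$} if for every $m$ there is $q\leq p$ with $q\Vdash z\re m\subseteq\dot z$. Interpretations exist below every condition. If $p\Vdash v\subseteq\dot z$, then every interpretation below $p$ extends $v$.

By the Baire category theorem, a closed meagre subset of $\cantor$ is nowhere dense. We use this in the next lemma, which lets us pass from one level of a fusion to the next.

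\begin{lmm}\label{lmm:levels}
Let $L$ be countable, let $\{z_e\mid e\in L\}\subseteq\cantor$ be nowhere dense, and let $m_e\in\omega$, for $e\in L$, be pairwise distinct. If each $Z_e\subseteq[z_e\re m_e]$ is nowhere dense, then $\bigcup_{e\in L}Z_e$ is nowhere dense.
\end{lmm}
\begin{proof}
Let $y$ be in the closure of the union. Either $y$ is in the closure of a single $Z_e$, or $y$ is a limit of points taken from $Z_{e_0},Z_{e_1},\dots$ with the $e_j$ pairwise distinct. In the second case $m_{e_j}\to\infty$, so $y=\lim_j z_{e_j}$. Hence the closure of the union is meagre.
\end{proof}

\subsection{Infinitely Often Equal Trees}

Let $T\subseteq\fomom$ be a tree and $t\in T$. A coordinate $N\geq|t|$ is \emph{full for $t$ in $T$} if for every $a\in\omega$ there is $s\in T$ with $s\supseteq t$, $|s|>N$ and $s(N)=a$. The poset $\IE$ consists of the nonempty trees in which every node has a full coordinate. Such trees have no terminal nodes, and every node has arbitrarily large full coordinates.

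A generic filter determines a real $x\in\omom$ that is a branch through each of its trees. Given $f\in\omom$, $T\in\IE$ and $m\in\omega$, there are $N>m$ and $s\in T$ with $s(N)=f(N)$, and then $T_s\Vdash\dot x(N)=f(N)$. Thus $x$ is infinitely equal over $V$.

A \emph{fusion scheme} is a family $\langle T_\eta,s_\eta,N_\eta\mid\eta\in\fomom\rangle$ such that for all $\eta\in\fomom$ and $a\in\omega$:
\begin{itemize}
\item $T_\eta\in\IE$, $s_\eta\in T_\eta$, and every node of $T_\eta$ is comparable with $s_\eta$,
\item $T_{\eta\cat a}\subseteq T_\eta$ and $s_\eta\subseteq s_{\eta\cat a}$,
\item $|s_\eta|\leq N_\eta<|s_{\eta\cat a}|$ and $s_{\eta\cat a}(N_\eta)=a$.
\end{itemize}
The next lemma is standard; we include the proof for completeness.

\begin{lmm}\label{lmm:fusion}
Given a fusion scheme, let $T^*$ be the set of initial segments of the nodes $s_\eta$. Then $T^*\in\IE$ and $T^*\leq T_\varnothing$, and $\{T_\eta\mid\eta\in{}^n\omega\}$ is predense below $T^*$ for every $n$.
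\end{lmm}
\begin{proof}
The coordinate $N_\eta$ is full in $T^*$ for every initial segment of $s_\eta$, so $T^*\in\IE$. If $\eta$ and $\zeta$ are incomparable, then so are $s_\eta$ and $s_\zeta$. It follows that $(T^*)_{s_\eta}\subseteq T_\eta$ for all $\eta$.

Let $S\leq T^*$. It suffices to show that for each $n$ there is $\eta\in{}^n\omega$ with $s_\eta\in S$, since then $S_{s_\eta}\leq T_\eta$. Clearly $s_\varnothing\in S$. Suppose that $s_\eta\in S$. Take a branch $y\supseteq s_\eta$ through $S$, let $a=y(N_\eta)$, and let $t=y\re|s_{\eta\cat a}|$. Then $t\subseteq s_\zeta$ for some $\zeta$. Since $s_\zeta\supseteq s_\eta$ and $s_\zeta(N_\eta)=a$, we have $\zeta\supseteq\eta\cat a$. Therefore $s_{\eta\cat a}=t\in S$.
\end{proof}

In particular, $\IE$ is proper. Indeed, let $M$ be a countable elementary submodel containing $T\in\IE$, and let $\langle D_n\mid n\in\omega\rangle$ list the dense sets in $M$. Build a fusion scheme with $T_\varnothing=T$ and $T_{\eta\cat a}\in D_{|\eta|}\cap M$. Then $T^*$ is $M$-generic.

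\section{Why Synchronised Guesses Give Cohen Reals}\label{sec:sync}

For $\sigma:\fomom\to\omega$, the relation $x=^\infty_\sigma y$ of \cite[\S~4.1]{Vlugt} holds if infinitely many $k$ satisfy both $x(k)=y(k)$ and $\sigma(x\re k)=\sigma(y\re k)$. The following familiar argument shows how strong the second requirement is. Let $\sigma(s)=\sum_{i<|s|}|w_{s(i)}|$.

\begin{prp}
If $x=^\infty_\sigma f$ for every $f\in\omom\cap V$, then the concatenation $w_{x(0)}\cat w_{x(1)}\cat\cdots$ is Cohen over $V$.
\end{prp}
\begin{proof}
Let $O$ be a dense open set in $V$. Choose $f(k)$ recursively so that $w_{f(k)}$ is nonempty and $[v\cat w_{f(k)}]\subseteq O$ for each of the finitely many $v$ of length $\sigma(f\re k)$. For every $k$ that witnesses $x=^\infty_\sigma f$, the concatenation begins with some such $v\cat w_{f(k)}$. Hence it is infinite and lies in $O$.
\end{proof}

For $\IE$, the danger is that a condition does this bookkeeping itself. It may attach a string to each value of a full coordinate, in such a way that the strings are dense. We then have to discard many of the values, and the coordinate stops being full. We will arrange that some later coordinate is still full after this has been done.

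\section{Guesses that are Inherited}\label{sec:tree}

\subsection{Nowhere Dense Transversals}

The combinatorial core of the proof is the following lemma. Its closest predecessor is the meagre image theorem of \cite{KL} mentioned in the introduction.

\begin{lmm}\label{lmm:transversal}
For every function $z:\fomom\to\cantor$ there are $i\in\omega$ and sequences $u^a\in\fomom$, for $a\in\omega$, such that $|u^a|>i$ and $u^a(i)=a$ for all $a$, and $\{z(u^a)\mid a\in\omega\}$ is nowhere dense.
\end{lmm}
\begin{proof}
Let $K_{i,a}$ be the closure of $\{z(u)\mid |u|>i\text{ and }u(i)=a\}$. We claim that there are $i\in\omega$ and a closed nowhere dense set $K$ that meets $K_{i,a}$ for every $a$.

Suppose not, and let $\{q_i\mid i\geq1\}$ be dense in $\cantor$. For each $i\geq1$, the assumption applied to $\{q_i\}$ gives $a_i$ with $q_i\notin K_{i,a_i}$. The closed set $\bigcap_{i\geq1}K_{i,a_i}$ contains no $q_i$, so it is nowhere dense. The assumption then gives $a_0$ such that $K_{0,a_0}$ is disjoint from it. Thus $\bigcap_{i\in\omega}K_{i,a_i}=\varnothing$. But for every $n$,
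\[
z(\langle a_0,\dots,a_n\rangle)\in\bigcap_{i\leq n}K_{i,a_i},
\]
which contradicts the compactness of $\cantor$.

Now take $i$ and $K$ as in the claim. For each $a$, choose $y_a\in K\cap K_{i,a}$, and then $u^a$ with $|u^a|>i$, $u^a(i)=a$ and $z(u^a)\re a=y_a\re a$. The closure of $\{z(u^a)\mid a\in\omega\}$ is contained in the union of $K$ and a countable set. It is therefore meagre, and so nowhere dense.
\end{proof}

\subsection{The Tree}

We code a tuple by the gaps between the ones in a binary expansion. That is, for $u\in\fomom$ we let
\[
\code u=\sum_{i<|u|}2^{u(0)+\dots+u(i)+i}.
\]
This is a bijection from $\fomom$ to $\omega$. We call $c(N,i)=2^{N+1}(2i+1)$ the \emph{$i$-th heir} of the coordinate $N$. The function $c$ is injective, its values are even, and $c(N,i)>N$.

Let $T_0$ be the set of all $s\in\fomom$ with the following property:
\begin{equation}\label{eq:heir}
\text{if $s(N)=\code u$, $i<|u|$ and $c(N,i)<|s|$, then $s(c(N,i))=u(i)$.}
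\end{equation}
So the value at $N$ prescribes the values at finitely many heirs of $N$. These in turn prescribe values at their own heirs, and so on.

\begin{lmm}
$T_0\in\IE$.
\end{lmm}
\begin{proof}
The set $T_0$ contains the empty sequence and is closed under initial segments. Let $s\in T_0$. Since $c$ is injective, \eqref{eq:heir} prescribes at most one value at the coordinate $|s|$, and it prescribes none if $|s|$ is odd. Hence every node can be extended, and every odd $N\geq|s|$ is full for $s$.
\end{proof}

Property~\eqref{eq:heir} holds in every subtree of $T_0$. This is what allows us to use Lemma~\ref{lmm:transversal} below every stronger condition.

\begin{lmm}\label{lmm:step}
Let $S\leq T_0$, let $s\in S$, and let $\dot z$ be a name for an element of $\cantor$. Then there are $N\geq|s|$, nodes $s^a\in S$ and reals $z^a\in\cantor$, for $a\in\omega$, such that:
\begin{itemize}
\item $s^a\supseteq s$, $|s^a|>N$ and $s^a(N)=a$,
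\item $z^a$ is an interpretation of $\dot z$ below $S_{s^a}$,
\item $\{z^a\mid a\in\omega\}$ is nowhere dense.
\end{itemize}
\end{lmm}
\begin{proof}
Let $N'$ be full for $s$ in $S$. For each $u\in\fomom$, choose $t_u\in S$ extending $s$ with $t_u(N')=\code u$. By extending $t_u$ inside $S$, we may assume that $|t_u|>c(N',i)$ for all $i<|u|$. Since $S\subseteq T_0$, we have
\[
t_u(c(N',i))=u(i)\qquad\text{for all }i<|u|.
\]
Let $z(u)$ be an interpretation of $\dot z$ below $S_{t_u}$. Apply Lemma~\ref{lmm:transversal} to this function to obtain $i$ and the sequences $u^a$. Then $N=c(N',i)$, $s^a=t_{u^a}$ and $z^a=z(u^a)$ are as required.
\end{proof}

\subsection{No Cohen Reals}

What remains is a fusion, of the kind used to exclude Cohen reals in \cite{BS} and \cite{SZ}.

\begin{thm}\label{thm:main}
The condition $T_0\in\IE$ forces that no real is Cohen over $V$. Thus $\IE$ below $T_0$ is a proper forcing that adds an infinitely equal real and no Cohen real.
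\end{thm}
\begin{proof}
Let $T\leq T_0$ and let $\dot z$ be a name for an element of $\cantor$. We build a fusion scheme level by level, together with reals $z_\eta\in\cantor$, numbers $m_\eta$ and strings $v_n\supseteq w_n$, such that for all $n$:
\begin{enumerate}
\item[(a)] $T_\eta\Vdash z_\eta\re m_\eta\subseteq\dot z$ for all $\eta\in{}^n\omega$,
\item[(b)] $\{z_\eta\mid\eta\in{}^n\omega\}$ is nowhere dense, and the $m_\eta$ for $\eta\in{}^n\omega$ are pairwise distinct,
\item[(c)] $T_\zeta\Vdash v_n\not\subseteq\dot z$ for all $\zeta\in{}^{n+1}\omega$.
\end{enumerate}
Start with $T_\varnothing=T$, $s_\varnothing=\varnothing$, $m_\varnothing=0$ and an arbitrary $z_\varnothing$.

Suppose that level $n$ has been built. For each $\eta\in{}^n\omega$, apply Lemma~\ref{lmm:step} to $T_\eta$ and $s_\eta$, and call the results $N_\eta$, $s_{\eta\cat a}$ and $z_{\eta\cat a}$. By (a), the nowhere dense set $\{z_{\eta\cat a}\mid a\in\omega\}$ is contained in $[z_\eta\re m_\eta]$. By (b) and Lemma~\ref{lmm:levels}, the set
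\[
Z=\{z_\zeta\mid\zeta\in{}^{n+1}\omega\}
\]
is nowhere dense. Choose $v_n\supseteq w_n$ with $[v_n]\cap Z=\varnothing$, and choose pairwise distinct numbers $m_\zeta\geq|v_n|$ for $\zeta\in{}^{n+1}\omega$. For $\zeta=\eta\cat a$, the real $z_\zeta$ is an interpretation of $\dot z$ below $(T_\eta)_{s_\zeta}$. So there is $T_\zeta\leq(T_\eta)_{s_\zeta}$ that forces $z_\zeta\re m_\zeta\subseteq\dot z$. Since $z_\zeta\re m_\zeta$ is incomparable with $v_n$, we get (c). This completes level $n+1$.

Let $T^*\leq T$ be given by Lemma~\ref{lmm:fusion}. By predensity and (c), $T^*$ forces $v_n\not\subseteq\dot z$ for every $n$. By Fact~\ref{fct:cohen}, $T^*$ forces that $\dot z$ is not Cohen over $V$.
\end{proof}

\section{Convergent Subseries and Dominating Reals}\label{sec:laver}

Let $\I$ be a proper ideal on a countable set $\Omega$ that contains the finite sets. We call the subsets of $\Omega$ outside $\I$ \emph{positive}. The forcing $\LL(\I^+)$ consists of the trees $T\subseteq{}^{<\omega}\Omega$ that have a \emph{stem}: a node $s$ comparable with all nodes of $T$, such that $\{j\mid t\cat j\in T\}$ is positive whenever $s\subseteq t\in T$. A \emph{pure extension} is an extension with the same stem.

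Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR} use the Kat\v etov order to study when these forcings add Cohen reals, extending work of B\l aszczyk and Shelah \cite{BS} on ultrafilters. The fusion in Proposition~\ref{prp:nocohen} is an instance of that analysis, which we give directly. The new point is that a suitable P-ideal produces an infinitely equal real.

\subsection{Laver Forcing with a P-Ideal}

We begin with two standard properties.

\begin{lmm}\label{lmm:pure}
Every name for an element of a given finite set is decided by a pure extension of any given condition. Moreover, $\LL(\I^+)$ is proper.
\end{lmm}
\begin{proof}
Let $T$ have stem $s$. Let $G$ be a set of nodes of $T$ extending $s$ such that:
\begin{itemize}
\item $t\in G$ whenever $s\subseteq t\in T$ and $\{j\mid t\cat j\in G\}$ is positive,
\item every $S\leq T$ has an extension whose stem is in $G$.
\end{itemize}
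Then $s\in G$. Otherwise, by the first property, the nodes of $T$ that have no initial segment in $G$ would form a condition, contradicting the second property.

For the first statement, let $G$ consist of those $t$ for which $T_t$ has a pure extension that decides the name. The first property holds because a positive set cannot be split into finitely many members of $\I$.

For properness, let $D$ be dense. Let $G$ consist of those $t$ for which $T_t$ has a pure extension $S$ such that every branch through $S$ has an initial segment $r\supseteq t$ with $S_r\in D$. Again we get $s\in G$. Now let $\langle D_n\mid n\in\omega\rangle$ list the dense sets of a countable elementary submodel $M$ containing $T$. At stage $n$, working in $M$, apply this to $D_n$ above every node of length $|s|+n$ of the current tree. The intersection of the resulting trees is an $M$-generic condition.
\end{proof}

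A submeasure $\varphi$ on $\Omega$ is \emph{lower semicontinuous} if $\varphi(A)$ is always the supremum of $\varphi(F)$ over the finite $F\subseteq A$. Let
\[
\|A\|=\inf\{\varphi(A\setminus F)\mid F\text{ is finite}\}.
\]
This function is monotone and finitely subadditive. By Solecki's theorem \cite{Sol}, the analytic P-ideals are exactly the ideals $\{A\mid\|A\|=0\}$ for lower semicontinuous $\varphi$. For these ideals, the next lemma takes the place of Lemma~\ref{lmm:step}.

\begin{lmm}\label{lmm:pideal}
Let $\I$ be an analytic P-ideal, let $A$ be positive, and let $z_j\in\cantor$ for $j\in A$. Then there is a positive $B\subseteq A$ such that $\{z_j\mid j\in B\}$ is nowhere dense.
\end{lmm}
\begin{proof}
First suppose that $B_0\supseteq B_1\supseteq\cdots$ satisfy $\|B_n\|>\delta$ for a fixed $\delta>0$. Then there is a positive $B\subseteq B_0$ such that each $B\setminus B_n$ is finite. Namely, let $B$ be the union of finite sets $F_n\subseteq B_n$ that have $\varphi(F_n)>\delta$ and avoid the first $n$ elements of $\Omega$.

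For $v\in{}^{<\omega}2$, let $A_v=\{j\in A\mid v\subseteq z_j\}$. If $\inf_m\|A_{y\re m}\|>0$ for some $y\in\cantor$, apply the first paragraph to $B_n=A_{y\re n}$. The reals $z_j$ for $j\in B$ then converge to $y$, so they form a nowhere dense set.

Otherwise, fix $\delta>0$ with $\|A\|>2\delta$. For each $n$ there is $v_n\supseteq w_n$ with $\|A_{v_n}\|<2^{-n-1}\delta$. Apply the first paragraph to $B_n=A\setminus\bigcup_{i\leq n}A_{v_i}$. Each $[v_n]$ then contains $z_j$ for only finitely many $j\in B$, so $\{z_j\mid j\in B\}$ is nowhere dense.
\end{proof}

\begin{prp}\label{prp:nocohen}
If $\I$ is an analytic P-ideal, then $\LL(\I^+)$ adds no Cohen reals.
\end{prp}
\begin{proof}
Let $T^0$ be a condition with stem $s$, and let $\dot z$ be a name for an element of $\cantor$. We build pure extensions $T^0\geq T^1\geq\cdots$, where $T^{n+1}$ has the same nodes of length $|s|+n$ as $T^n$. Call this set of nodes $L_n$. For $t\in L_n$ we also choose $z_t$ and $m_t$ such that $(T^n)_t\Vdash z_t\re m_t\subseteq\dot z$, the set $\{z_t\mid t\in L_n\}$ is nowhere dense, and the $m_t$ for $t\in L_n$ are pairwise distinct. Start with $m_s=0$ and an arbitrary $z_s$.

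Given stage $n$, let $t\in L_n$ and let $r\in T^n$ be an immediate successor of $t$. Repeated use of Lemma~\ref{lmm:pure} gives $z_r\in\cantor$ such that, for every $m$, some pure extension of $(T^n)_r$ forces $z_r\re m\subseteq\dot z$. Note that $z_r\in[z_t\re m_t]$. By Lemma~\ref{lmm:pideal}, we can keep a positive set of successors $r$ of $t$ whose reals $z_r$ form a nowhere dense set. Let $L_{n+1}$ consist of all the successors that are kept, as $t$ ranges over $L_n$.

By Lemma~\ref{lmm:levels}, the set $\{z_r\mid r\in L_{n+1}\}$ is nowhere dense. Choose $v_n\supseteq w_n$ such that $[v_n]$ is disjoint from it, and choose pairwise distinct $m_r\geq|v_n|$. For each $r\in L_{n+1}$, take a pure extension of $(T^n)_r$ that forces $z_r\re m_r\subseteq\dot z$, and let $T^{n+1}$ be the union of these trees. Then $T^{n+1}\Vdash v_n\not\subseteq\dot z$.

The successors of a node in $L_n$ do not change after stage $n+1$, so $\bigcap_nT^n$ is a condition. By Fact~\ref{fct:cohen}, it forces that $\dot z$ is not Cohen over $V$.
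\end{proof}

\subsection{An Ideal of Harmonic Subseries}\label{sec:ideal}

Let $\hh$ be the harmonic sequence, $h_i=\frac1{i+1}$, and write $\sum_Y\hh=\sum_{i\in Y}h_i$. From now on, let
\[
\Omega=\{(k,E)\mid 2\leq k<\omega,\ E\subseteq k\text{ and }\textstyle\sum_E\hh\leq1\}.
\]
We call $k$ the \emph{level} of $(k,E)$. Each level is finite. A set $Y\subseteq k$ \emph{escapes} $A\subseteq\Omega$ at level $k$ if there is no $(k,E)\in A$ with $Y\subseteq E$. The set $Y=k$ always escapes, because $\sum_k\hh>1$. We define
\begin{align*}
\varphi_k(A)&=\min\{\textstyle\sum_Y\hh\mid Y\text{ escapes $A$ at level }k\},\\
\HH&=\{A\subseteq\Omega\mid\textstyle\lim_k\varphi_k(A)=0\}.
\end{align*}
If $Y$ escapes $A$ and $Y'$ escapes $A'$, then $Y\cup Y'$ escapes $A\cup A'$. So each $\varphi_k$ is a submeasure, of the covering type familiar from constructions of pathological submeasures. The submeasure $\varphi=\sup_k\varphi_k$ is lower semicontinuous, and $\|A\|=\limsup_k\varphi_k(A)$. Hence $\HH$ is an $F_{\sigma\delta}$ P-ideal containing the finite sets. It is proper, since $\varphi_k(\Omega)>1$ for all $k$.

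We again guess tuples instead of single values. Partition $\omega$ into intervals $I_n$ with $|I_n|=2^n$. The terms of $\hh$ tend to $0$ and their sum diverges. We can therefore fix pairwise disjoint finite sets $Y_p\subseteq\omega$, for $n\in\omega$ and $p:I_n\to\omega$, such that
\[
2^{-n}\leq\textstyle\sum_{Y_p}\hh\leq2^{1-n}.
\]
If $\sum_E\hh\leq1$, then at most $2^n$ functions $p:I_n\to\omega$ satisfy $Y_p\subseteq E$. As in \cite{Bar}, we can assign a different point of $I_n$ to each of them, and so obtain a single function on $I_n$ that agrees with each of them somewhere.

Let $\vec e=\langle(k_j,E_j)\mid j\in\omega\rangle$ be a sequence in $\Omega$ with strictly increasing levels. We define $x_{\vec e}\in\omom$ as follows. For $k_j\leq n<k_{j+1}$, let $x_{\vec e}\re I_n$ agree somewhere with each $p:I_n\to\omega$ that has $Y_p\subseteq E_{j+1}$. For $n<k_0$, let $x_{\vec e}\re I_n$ be constantly $0$.

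Given $f\in\omom$, let $F_f(n)$ be the least $k>n$ with $Y_{f\re I_n}\subseteq k$. For $k\geq F_f(0)$, let $n_f(k)$ be the largest $n$ with $F_f(n)\leq k$. Then $n_f(k)<k$ and $n_f(k)\to\infty$. Finally, let
\[
A_f=\{(k,E)\in\Omega\mid k\geq F_f(0)\text{ and }Y_{f\re I_{n_f(k)}}\not\subseteq E\}.
\]

\begin{lmm}\label{lmm:guess}
$A_f\in\HH$. If $(k_j,E_j)\notin A_f$ and $k_{j+1}\geq F_f(k_j)$ for almost all $j$, then $x_{\vec e}=^\infty f$.
\end{lmm}
\begin{proof}
The set $Y_{f\re I_{n_f(k)}}$ escapes $A_f$ at level $k$, so $\varphi_k(A_f)\leq2^{1-n_f(k)}\to0$.

Let $j$ be large and put $n=n_f(k_{j+1})$. Since $F_f(k_j)\leq k_{j+1}$, we have $k_j\leq n<k_{j+1}$. Since $(k_{j+1},E_{j+1})\notin A_f$, we have $Y_{f\re I_n}\subseteq E_{j+1}$. Hence $x_{\vec e}$ agrees with $f$ somewhere in $I_n$.
\end{proof}

\begin{thm}\label{thm:laver}
The forcing $\LL(\HH^+)$ is proper and adds a dominating real and an infinitely equal real, but it adds no Cohen reals.
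\end{thm}
\begin{proof}
Properness and the absence of Cohen reals follow from Lemma~\ref{lmm:pure} and Proposition~\ref{prp:nocohen}.

Let $\vec e=\langle(k_j,E_j)\mid j\in\omega\rangle$ be the generic branch, and let $A\in\HH$ and $F\in\omom$ be in $V$. Given a condition, consider each nonempty node that extends its stem, say with last entry of level $k$. Remove the successors of this node that lie in $A$ or have level below $F(k)$. The result is still a condition. By genericity, almost all $j$ therefore satisfy $(k_j,E_j)\notin A$ and $k_{j+1}\geq F(k_j)$.

In particular, after dropping finitely many terms, the levels are strictly increasing. Let $d(n)=k_{j+1}$, where $j$ is least with $k_j\geq n$. Then $d$ dominates every increasing $F\in V$. By Lemma~\ref{lmm:guess}, $x_{\vec e}$ is infinitely equal over $V$.
\end{proof}

\section{Bonus: Diagonalising the Ideal by Other Means}\label{sec:bonus}

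An infinite set $X$ \emph{diagonalises} an ideal over $V$ if it has finite intersection with each member of the ideal that lies in $V$. Laflamme \cite{Laf} showed that every $F_\sigma$ ideal can be diagonalised without adding unbounded reals. Raghavan and Shelah \cite{RS} showed that this fails for the density zero ideal, which is an $F_{\sigma\delta}$ P-ideal. They also recall that the $F_{\sigma\delta\sigma}$ ideal $\mathrm{Fin}\times\mathrm{Fin}$ even requires a dominating real. We now show that this already happens for $\HH$. As in \cite[\S~7]{Vlugt}, we use a sequential composition, so that the dual inequality comes from the same proof.

A relational system $\langle C,R,\sqsubset\rangle$ consists of challenges, responses and a relation between them. Its \emph{norm} is the least number of responses needed to meet all challenges. Its \emph{dual norm} is the least number of challenges that no single response meets. A \emph{Tukey connection} $\langle C,R,\sqsubset\rangle\preceq\langle C',R',\sqsubset'\rangle$ is a pair of maps $\rho_-:C\to C'$ and $\rho_+:R'\to R$ such that $\rho_-(c)\sqsubset'r'$ implies $c\sqsubset\rho_+(r')$. It shows that the first system has at most the norm, and at least the dual norm, of the second.

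Let $\mathscr H$ be the system whose challenges are the infinite sets $X\subseteq\Omega$ and whose responses are the sets $A\in\HH$, where $A$ meets $X$ if $A\cap X$ is infinite. Its norm and dual norm are the cardinals $\cov^*(\HH)$ and $\non^*(\HH)$ of \cite{HH}.

Let $\mathscr B=\langle\omom,\omom,\leq^\infty\rangle$. The challenges of the sequential composition $\mathscr B\cat\mathscr B$ are the pairs $(b,\Gamma)$ with $b\in\omom$ and $\Gamma:\omom\to\omom$. A response $(f,g)\in\omom\times\omom$ meets $(b,\Gamma)$ if $b\leq^\infty f$ and $\Gamma(f)\leq^\infty g$. This system has norm $\mathfrak b$ and dual norm $\mathfrak d$ \cite[Theorem 4.11]{Blass}.

\begin{thm}\label{thm:tukey}
$\mathscr H\preceq\mathscr B\cat\mathscr B$. Hence $\cov^*(\HH)\leq\mathfrak b$ and $\mathfrak d\leq\non^*(\HH)$.
\end{thm}
\begin{proof}
Write $Y(n,a)$ for the set $Y_p$ of \S~\ref{sec:ideal}, where $p:I_n\to\omega$ is constant with value $a$. Given $f,g\in\omom$, put $\bar g(n)=\max_{m\leq n}g(m)$. Let $\rho_+(f,g)$ be the set of $(k,E)\in\Omega$ for which there is $n$ with
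\[
k\leq\bar g(n),\qquad Y(n,f(n))\subseteq k\qquad\text{and}\qquad Y(n,f(n))\not\subseteq E.
\]
Consider the union of those $Y(n,f(n))\subseteq k$ for which $\bar g(n)\geq k$. It escapes $\rho_+(f,g)$ at level $k$. So
\[
\varphi_k(\rho_+(f,g))\leq\sum\{2^{1-n}\mid\bar g(n)\geq k\}.
\]
The right-hand side tends to $0$ as $k\to\infty$, and thus $\rho_+(f,g)\in\HH$.

Let $X\subseteq\Omega$ be infinite. By compactness, there are $(k_j,E_j)\in X$ with strictly increasing levels such that the $E_j$ converge pointwise to some $E\subseteq\omega$. Then $\sum_E\hh\leq1$. Since this subseries converges, for each $n$ there is a number $b(n)$ such that $Y(n,a)\not\subseteq E$ for all $a\geq b(n)$.

Suppose that $b\leq^\infty f$, and let $m\in\omega$. There is $n\geq m$ with $Y(n,f(n))\not\subseteq E$. For all large $j$ we then have
\[
k_j\geq m,\qquad Y(n,f(n))\subseteq k_j\qquad\text{and}\qquad Y(n,f(n))\not\subseteq E_j.
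\]
Let $\Gamma(f)(m)=k_j$ for one such $j$. For all other $f$, let $\Gamma(f)$ be arbitrary. We define $\rho_-(X)=(b,\Gamma)$.

Now assume that $b\leq^\infty f$ and $\Gamma(f)\leq^\infty g$. Let $m$ satisfy $\Gamma(f)(m)\leq g(m)$, and let $n$ and $j$ be as chosen above. Then $k_j\leq g(m)\leq\bar g(n)$, so $(k_j,E_j)$ is an element of $X\cap\rho_+(f,g)$ of level at least $m$. There are infinitely many such $m$, so this intersection is infinite.
\end{proof}

\begin{crl}
Every extension of $V$ in which $\HH$ is diagonalised over $V$ contains a dominating real and an infinitely equal real over $V$.
\end{crl}
\begin{proof}
Let $X$ diagonalise $\HH$ over $V$, and compute $\rho_-(X)=(b,\Gamma)$ in the extension. If $b$ is not dominating, choose $f\in V$ with $b\leq^\infty f$. For each $g\in V$, the set $\rho_+(f,g)$ lies in $V$ and so has finite intersection with $X$. Hence $\Gamma(f)\leq^\infty g$ fails, and $\Gamma(f)$ is dominating.

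Given a dominating real $d$, choose a sequence $\vec e$ in $X$ whose levels are strictly increasing and satisfy $k_{j+1}\geq d(k_j)$. By Lemma~\ref{lmm:guess}, $x_{\vec e}$ is infinitely equal over $V$.
\end{proof}

\begin{crl}
$\cov^*(\HH)\leq\add(\M)$ and $\cof(\M)\leq\non^*(\HH)$.
\end{crl}
\begin{proof}
We use the following facts from \cite[\S~5]{Blass}. The cardinal $\cov(\M)$ is the least size of a family $\mathcal F\subseteq\omom$ such that no $x$ has $x=^\infty f$ for all $f\in\mathcal F$. The cardinal $\non(\M)$ is the least size of a family $\mathcal G\subseteq\omom$ such that every $f$ has $x=^\infty f$ for some $x\in\mathcal G$. Finally, $\add(\M)=\min\{\mathfrak b,\cov(\M)\}$ and $\cof(\M)=\max\{\mathfrak d,\non(\M)\}$.

For each infinite $X\subseteq\Omega$ and each $d\in\omom$, choose $\vec e$ as in the previous proof and put $x(X,d)=x_{\vec e}$. By Lemma~\ref{lmm:guess}, we have $x(X,d)=^\infty f$ whenever $X\cap A_f$ is finite and $d$ dominates $F_f$.

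If $|\mathcal F|<\cov^*(\HH)$, then also $|\mathcal F|<\mathfrak b$ by Theorem~\ref{thm:tukey}, so a single pair $(X,d)$ works for all $f\in\mathcal F$. Thus $\cov^*(\HH)\leq\cov(\M)$. Dually, let $X$ range over a witness for $\non^*(\HH)$ and let $d$ range over a dominating family of size $\mathfrak d$. The reals $x(X,d)$ then show that $\non(\M)\leq\max\{\non^*(\HH),\mathfrak d\}=\non^*(\HH)$. Combining these bounds with Theorem~\ref{thm:tukey} gives the result.
\end{proof}

\section{Conclusion and Open Questions}

We have found two tree forcings that add half a Cohen real without adding a whole one. The forcing $\IE$ below $T_0$ preserves Baire category, whereas $\LL(\HH^+)$ adds a dominating real. Together with the example of Goldstern and Shelah, Theorem~\ref{thm:main} shows that it depends on the condition whether $\IE$ adds Cohen reals.

\begin{qst}
Is there a combinatorial description of the trees in $\IE$ which force that no Cohen reals are added?
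\end{qst}

Proposition~\ref{prp:nocohen} applies to every analytic P-ideal, but Lemma~\ref{lmm:guess} uses the particular submeasures $\varphi_k$.

\begin{qst}
For which analytic P-ideals $\I$ does $\LL(\I^+)$ add an infinitely equal real?
\end{qst}

Lastly, we do not know whether synchronisation is needed for the purpose that it serves in \cite{Vlugt}.

\begin{qst}
If an extension contains an infinitely equal real over $V$, must it contain a conditionally convergent series that diverges on every infinite coinfinite set from $V$?
\end{qst}

\begin{thebibliography}{GNR26}

\bibitem[Bar87]{Bar} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. 127 (1987), 225--239.

\bibitem[Bla10]{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[BS01]{BS} A. B\l aszczyk and S. Shelah, \emph{Regular subalgebras of complete Boolean algebras}, J. Symbolic Logic 66 (2001), 792--800.

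\bibitem[GNR26]{GNR} O. Guzm\'an, F. S. Nieto-de la Rosa and U. A. Ramos-Garc\'ia, \emph{Properties of Laver forcing associated with a co-ideal expressed via the Kat\v etov order}, arXiv:2601.09061.

\bibitem[HH07]{HH} F. Hern\'andez-Hern\'andez and M. Hru\v s\'ak, \emph{Cardinal invariants of analytic P-ideals}, Canad. J. Math. 59 (2007), 575--595.

\bibitem[KL17]{KL} Y. Khomskii and G. Laguzzi, \emph{Full-splitting Miller trees and infinitely often equal reals}, Ann. Pure Appl. Logic 168 (2017), 1491--1506.

\bibitem[Laf92]{Laf} C. Laflamme, \emph{Zapping small filters}, Proc. Amer. Math. Soc. 114 (1992), 535--544.

\bibitem[RS17]{RS} D. Raghavan and S. Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. 237 (2017), 187--200.

\bibitem[Sol99]{Sol} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic 99 (1999), 51--72.

\bibitem[Spi08]{Spi} O. Spinas, \emph{Perfect set theorems}, Fund. Math. 201 (2008), 179--195.

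\bibitem[SZ11]{SZ} M. Sabok and J. Zapletal, \emph{Forcing properties of ideals of closed sets}, J. Symbolic Logic 76 (2011), 1075--1095.

\bibitem[Vlu25]{Vlugt} T. van der Vlugt, \emph{Subseries numbers for convergent subseries}, arXiv preprint, January 2025.

\bibitem[Zap08]{Zap08} J. Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\bibitem[Zap14]{Zap14} J. Zapletal, \emph{Dimension theory and forcing}, Topology Appl. 167 (2014), 31--35.

\end{thebibliography}

\end{document}
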